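\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\ov}{\overline}

\begin{document}

\title[The isomorphism problem modulo $p^n$]{The Isomorphism Problem for $p$-Groups over the Integers Modulo $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite $p$-group of exponent $p^e$ is determined by its group ring over $\Z/p^{e+1}$. For every finite $p$-group, we also find the exact loss of precision in the conjugacy theorem of Roggenkamp and Scott modulo $p^n$.
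\end{abstract}

\maketitle

\section{Introduction}

The \emph{isomorphism problem} asks whether a finite group $G$ can be recovered from its group ring $RG$. The answer is negative in general, even for $R=\Z$ (see \cite{HER}). For finite $p$-groups, two coefficient rings have received most of the attention.

Over the \emph{$p$-adic integers} the answer is positive, by a theorem of Roggenkamp and Scott (\cite{RS}, see also Weiss \cite{WEI}). A \emph{group basis} of $RG$ is a group of units which is an $R$-basis, and it is \emph{normalized} if its elements have augmentation $1$. Roggenkamp and Scott prove that every normalized group basis of $\Z_pG$ is conjugate to $G$ by a unit.

Over the \emph{field with $p$ elements} one obtains the modular isomorphism problem, surveyed in \cite{MAR}. It has a negative answer for $p=2$, by an example of Garc\'ia-Lucas, Margolis and del R\'io (\cite{GMR}). The positive results concern special classes of groups. Recent ones cover the groups of exponent $p$ and class less than $p$ (\cite{TUZ}) and the groups of class two with cyclic center (\cite{KS}).

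The rings $\Z/p^n$ lie between these two cases, and one would like to know how large $n$ must be for the $p$-adic behaviour to set in. A theorem of Higman on isomorphisms of orders (\cite{HIG}), combined with \cite{RS}, shows that $(\Z/p^n)G$ determines $G$ when $p^n>|G|^2$. This is the only explicit bound valid for all $p$-groups that we know of. It is far from the truth in examples: Margolis and Sakurai (\cite{MS}) show that the groups of \cite{GMR} are already distinguished over $\Z/4$.

We show that the relevant quantity is the exponent of $G$ rather than its order. For a finite $p$-group $G\neq 1$, define $e(G)$ by
$$p^{e(G)}=\max_{1\neq g\in G}\ \exp\big(C_G(g)^{\rm ab}\big).$$
Thus $p^{e(G)}$ divides the exponent of $G$. In the following statements $p$ is any prime, and $W_n(k)$ is the ring of Witt vectors of length $n$ over a perfect field $k$ of characteristic $p$, so that $W_n(\F_p)=\Z/p^n$.

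\begin{theorem}\label{iso-theorem}
Let $G\neq 1$ be a finite $p$-group and let $n>e(G)$. If $H$ is a group with $(\Z/p^n)H\cong(\Z/p^n)G$, then $H\cong G$. In particular, a finite group of exponent $p^e$ is determined by its group ring over $\Z/p^{e+1}$.
\end{theorem}

\begin{theorem}\label{conj-theorem}
Let $G\neq 1$ be a finite $p$-group and let $n>e=e(G)$. For every normalized group basis $H$ of $W_n(k)G$, there are an isomorphism $f:H\to G$ and a unit $u$ of $W_n(k)G$ such that
$$uhu^{-1}\equiv f(h) \pmod{p^{n-e}}\qquad \text{for all } h\in H.$$
\end{theorem}

\begin{theorem}\label{sharp-theorem}
The modulus in Theorem \ref{conj-theorem} is optimal for every $G$. More precisely, let $n>e=e(G)$, and assume that $k$ is algebraically closed if $p^{n-e}=2$. Then $W_n(k)G$ has a normalized group basis which is not conjugate to $G$ modulo $p^{n-e+1}$.
\end{theorem}

When $n$ is fixed and $G$ is arbitrary, the same method recovers a quotient of $G$.

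\begin{theorem}\label{quot-theorem}
Let $G$ be a finite $p$-group, let $n\geq 2$, and let $K$ be the subgroup generated by the elements of $G$ whose centralizer maps onto $\Z/p^n$. If $(\Z/p^n)H\cong(\Z/p^n)G$, then $H$ has a normal subgroup $M$ such that
$$H/M\cong G/K\qquad\text{and}\qquad W_n(\ov{\F}_p)M\cong W_n(\ov{\F}_p)K.$$
\end{theorem}

For example, all the finite groups of exponent $4$ are determined over $\Z/8$. For the unitriangular group of degree $d$ over $\F_p$, the bound $n=d(d-1)+1$ is replaced by $n=\lceil\log_p d\rceil+1$. The hypothesis $n>e(G)$ cannot be dropped from the conjugacy statement, even modulo $p$ (see Remark \ref{cyclic}).

The proofs do not use \cite{RS} or \cite{WEI}. We compare the gradings of the group ring defined by $G$ and by $H$, one chief factor at a time. Modulo $p$, each new factor gives a toral operator, which in general does not lift to a derivation modulo $p^n$. The main point is that the \emph{commutator} of an operator coming from $G$ with one coming from $H$ always lifts. For $n>e(G)$ this forces the commutator to be inner.

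Two of the ingredients are borrowed from other settings. The dictionary between gradings and tori in the first Hochschild cohomology is well known (see for example \cite{BR}). The group law $x+y+\pi xy$, with which we lift the operators, is the one used in \cite{SOS} to deform Artin-Schreier theory into Kummer theory.

We do not decide whether, for odd $p$, the integer $n$ in Theorem \ref{iso-theorem} can be chosen independently of $G$. By Remark \ref{cyclic}, this could not follow from a conjugacy theorem of the above kind.

Section 2 collects what we need on derivations, twisted derivations and gradings. In Section 3 we lift the commutator and match two gradings modulo $p$. In Section 4 we match them modulo $p^n$ and deduce Theorems \ref{iso-theorem}, \ref{conj-theorem} and \ref{quot-theorem}. Section 5 deals with optimality.

\section{Preliminaries}

Throughout, $G$ is a finite $p$-group and, unless otherwise stated, $k$ is algebraically closed. Let $\zeta$ be a primitive $p$-th root of unity and put
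$$\OO=\Z_p[\zeta],\qquad \pi=\zeta-1,\qquad R_m=W_m(k),\qquad S_m=R_m\otimes_{\Z_p}\OO.$$
The ring $S_m$ is local, with maximal ideal $(\pi)$ and residue field $k$. It is free over $R_m$ with basis $1,\pi,\dots,\pi^{p-2}$. We abbreviate $R=R_n$ and $S=S_n$. A bar denotes reduction modulo the maximal ideal of the coefficient ring. The algebra $\Lambda=kG$ is local, and its radical $I$ is the kernel of the augmentation $\ep$.

\subsection{Derivations of group rings}

Let $B$ be a commutative ring. We write a linear endomorphism $D$ of $BG$ as
$$D(x)=\sum_{g\in G}c_g(x)\,gx\qquad (x\in G),$$
and we call \emph{support} of $D$ the set of those $g$ for which the function $c_g$ is non-zero.

The map $D$ is a derivation if and only if $x\mapsto D(x)x^{-1}$ is a $1$-cocycle for the conjugation action of $G$ on $BG$, and the inner derivations correspond to the coboundaries. By Shapiro's lemma, the restrictions of the $c_g$ to the centralizers give an isomorphism
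\begin{equation}\label{shapiro}
{\rm Der}(BG)/\ad(BG)\ \cong\ \bigoplus_{g}{\rm Hom}(C_G(g),B),
\end{equation}
where $g$ runs over representatives of the conjugacy classes. An inner derivation with support in a normal subgroup $N$ has the form $\ad b$ with $b\in BN$.

\begin{lem}\label{inner}
Let $D$ be a derivation of $\Lambda$. Suppose that $C_G(g)^{\rm ab}$ is killed by $p^e$ for every $g$ in the support of $D$, and that $D$ lifts to a derivation of $R_mG$ or of $S_mG$ for some $m>e$. Then $D$ is inner.
\end{lem}

\begin{proof}
Let $g$ be in the support of $D$. The homomorphism $c_g:C_G(g)\to k$ lifts to a homomorphism into $S_m$, whose values are killed by $p^e$. Since $p^e\neq 0$ in $S_m$, none of these values is a unit. Hence $c_g$ vanishes on $C_G(g)$, and we conclude by (\ref{shapiro}).
\end{proof}

\subsection{Twisted derivations}

\begin{defi}
Let $c$ be a scalar. A linear endomorphism $Y$ of an algebra is a $c$-derivation if
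$$Y(ab)=Y(a)b+aY(b)+c\,Y(a)Y(b).$$
\end{defi}

Denote by $\mu$ the multiplication map, and put $Y_1=Y\otimes 1$ and $Y_2=1\otimes Y$. If $Y$ is a $c$-derivation, then for every polynomial $f$ we have
\begin{equation}\label{intertwine}
f(Y)\circ\mu=\mu\circ f(Y_1+Y_2+cY_1Y_2).
\end{equation}
Let $v$ be the valuation of $\OO$ with $v(\pi)=1$. We will use the inequalities $v(i)\leq v(i!)\leq i-1$, valid for $i\geq 1$.

\begin{lem}\label{log}
Let $0\neq c\in\pi^2\OO$ and let $Y$ be a $c$-derivation of $S_mG$. Then there is a derivation $L$ of $S_mG$ which is a polynomial in $Y$ and satisfies $\ov{L}=\ov{Y}$.
\end{lem}

\begin{proof}
Consider the series $\ell(t)=c^{-1}\log(1+ct)=\sum_{i\geq 1}(-c)^{i-1}t^i/i$. Its $i$-th coefficient has valuation at least $i-1$. Hence $\ell$ is a polynomial modulo $p^m$, and $\ell(t)\equiv t \pmod\pi$. Since $\ell(t_1+t_2+ct_1t_2)=\ell(t_1)+\ell(t_2)$, formula (\ref{intertwine}) shows that $L=\ell(Y)$ is a derivation.
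\end{proof}

In characteristic $p$, Gerstenhaber's squaring operation (\cite{GER}) obstructs the integration of a derivation to an automorphism. The next lemma says that a derivation can always be integrated with $p^j$ as the parameter, at the price of a correction when $p^j=2$. In the statement, multiplication by $p^j$ is viewed as a map from $R_{n-j}G$ to $RG$.

\begin{lem}\label{exp}
Let $1\leq j<n$ and let $L$ be a derivation of $R_{n-j}G$. There is a polynomial $X$ in $L$ such that $1+p^jX$ is an automorphism of $RG$ and
$$\ov{X}=\ov{L}\quad\text{if } p^j>2,\qquad\qquad \ov{X}+\ov{X}^2=\ov{L}\quad\text{if } p^j=2.$$
If $p^j>2$, this holds for any perfect field $k$.
\end{lem}

\begin{proof}
The map $1+p^jX$ is always bijective, and it is multiplicative as soon as $X$ is a $p^j$-derivation of $R_{n-j}G$.

Let $c>2$ be a power of $p$, so that $v(c)\geq 2$. The series $E(t)=c^{-1}(\exp(ct)-1)$ has coefficients in $\Z_p$, the $i$-th one being of valuation at least $i-1$, and
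$$E(t_1+t_2)=E(t_1)+E(t_2)+cE(t_1)E(t_2).$$
Therefore $Y=E(L)$ is a $c$-derivation with $\ov{Y}=\ov{L}$. If $p^j>2$, we take $c=p^j$ and $X=Y$.

If $p^j=2$, we take $c=4$ and extract a square root of $1+4Y$. Let $\Sigma\subset k$ be the finite additive group generated by the eigenvalues of $\ov{Y}$. Choose an additive map $a:\Sigma\to k$ with $a(\lambda)+a(\lambda)^2=\lambda$, and a monic lift $P\in R_{n-1}[t]$ of $\prod_{\lambda\in\Sigma}(t-\lambda)$. Put $Y_*=Y_1+Y_2+4Y_1Y_2$. Some power $P^r$ annihilates both $Y$ and $Y_*$. By Hensel's lemma there is $f\in R_{n-1}[t]$ such that
$$f+f^2\equiv t \pmod{P^r},\qquad \ov{f}(\lambda)=a(\lambda)\quad\text{for all }\lambda\in\Sigma.$$
Put $X=f(Y)$, so that $X+X^2=Y$, and put $X_*=X_1+X_2+2X_1X_2$.

Both $f(Y_*)$ and $X_*$ solve the equation $Z+Z^2=Y_*$ in the commutative Artinian ring $R_{n-1}[Y_1,Y_2]$. They agree modulo every maximal ideal, because $a$ is additive. Two such solutions $Z$ and $Z'$ are equal, since $(Z-Z')(1+Z+Z')=0$ and the second factor is a unit. Now (\ref{intertwine}) gives $X\circ\mu=\mu\circ X_*$, which means that $X$ is a $2$-derivation.
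\end{proof}

\subsection{Gradings and relative characters}\label{gradings}

Let $N$ be a normal subgroup of $G$ and let $Q=G/N$. The cosets of $N$ define a grading $RG=\bigoplus_{q\in Q}A_q$, and similarly over the other coefficient rings. An endomorphism is called \emph{$Q$-graded} if it preserves each component.

A group basis $H$ of $RG$ is called \emph{$Q$-homogeneous} if each of its elements lies in some $A_q$. In that case the degree is a surjective homomorphism $\deg:H\to Q$, and its kernel $M$ satisfies $RM=A_1=RN$. Note that $H$ is a $p$-group, and that it maps isomorphically onto a group basis of $\Lambda$ contained in $1+I$. We denote this image again by $H$.

\begin{defi}
A relative character of a $Q$-homogeneous group basis $H$ is a function $\psi:H\to k$ such that $\psi(1)=0$ and
$$\psi(xy)=\psi(x)+\psi(y)+\alpha_\psi(\deg x,\deg y)$$
for some function $\alpha_\psi:Q\times Q\to k$. It is called rational if its values lie in $\F_p$.
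\end{defi}

Taking $x=1$ or $y=1$, we see that $\alpha_\psi(1,q)=\alpha_\psi(q,1)=0$. Hence
$$\psi(mx)=\psi(xm)=\psi(m)+\psi(x)\qquad(m\in M,\ x\in H),$$
and the restriction of $\psi$ to $M$ is an $H$-invariant homomorphism. Conversely, every $H$-invariant homomorphism $\psi_0:M\to\F_p$ extends to a rational relative character: choose coset representatives $s_q$ with $s_1=1$ and put $\psi(ms_q)=\psi_0(m)$.

To a relative character $\psi$ we attach the endomorphism $T_\psi$ of $\Lambda$ defined by $T_\psi(h)=\psi(h)h$ for $h\in H$. It is $Q$-graded, and with $T=T_\psi$ and $\alpha=\alpha_\psi$ we have
\begin{equation}\label{leibniz}
T(ab)=T(a)b+aT(b)+\alpha(q,q')\,ab
\end{equation}
whenever $a$ and $b$ have degrees $q$ and $q'$. The last term vanishes if $a$ or $b$ lies in $kM$. If $\psi$ is rational, then $T_\psi^p=T_\psi$. All of this applies in particular to $H=G$.

\section{The gradings modulo $p$}

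We keep the notation of Section \ref{gradings}. The following lemma is the source of the rigidity.

\begin{lem}\label{commutator}
Let $H$ be a $Q$-homogeneous group basis of $RG$, and let $\chi$ and $\psi$ be rational relative characters of $G$ and of $H$. Then $[T_\chi,T_\psi]$ is a derivation of $\Lambda$ which lifts to a derivation of $SG$.
\end{lem}

\begin{proof}
For $i\in\F_p$, put $[i]=(\zeta^i-1)/\pi\in\OO$. This element reduces to $i$ modulo $\pi$. Define $Q$-graded endomorphisms of $SG$ by
$$X_\chi(g)=[\chi(g)]\,g\quad(g\in G),\qquad X_\psi(h)=[\psi(h)]\,h\quad(h\in H).$$
They lift $T_\chi$ and $T_\psi$.

Let $\mathcal F$ be the $\pi$-adic completion of the free algebra $\OO\langle X,X'\rangle$, and let $\mathcal F_2$ be the completion of its tensor square. Neither has $\pi$-torsion. The elements $\theta=1+\pi X$ and $\theta'=1+\pi X'$ are units of $\mathcal F$. Since $\pi$ is nilpotent in $S$, the algebra $\mathcal F$ acts on $SG$, with $X$ acting as $X_\chi$ and $X'$ as $X_\psi$.

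Fix $q,q'\in Q$ and put $\xi=\zeta^{\alpha_\chi(q,q')}$ and $\xi'=\zeta^{\alpha_\psi(q,q')}$. Let $\Delta:\mathcal F\to\mathcal F_2$ be the continuous homomorphism given by
$$\Delta(X)=\frac{\xi\,\theta\otimes\theta-1}{\pi},\qquad \Delta(X')=\frac{\xi'\,\theta'\otimes\theta'-1}{\pi}.$$
For $a,b\in SG$ of degrees $q,q'$ and for every $F\in\mathcal F$, we have
\begin{equation}\label{coproduct}
F(ab)=\mu\big(\Delta(F)(a\otimes b)\big).
\end{equation}
Indeed, for $F=X$ it suffices to take $a,b\in G$, and the formula then follows from the equality $\zeta^{\chi(ab)}=\xi\,\zeta^{\chi(a)}\zeta^{\chi(b)}$ in $\OO$. For $F=X'$ we take $a,b\in H$ instead. The general case follows because all the operators involved preserve the degrees.

Consider now the group commutator
$$\omega=\theta\theta'\theta^{-1}\theta'^{-1}=1+\pi^2Y,\qquad Y=[X,X']\,\theta^{-1}\theta'^{-1}.$$
The scalars $\xi$ and $\xi'$ cancel in $\Delta(\omega)$, so that $\Delta(\omega)=\omega\otimes\omega$. Since $\mathcal F_2$ has no $\pi$-torsion, this gives
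$$\Delta(Y)=Y\otimes 1+1\otimes Y+\pi^2\,Y\otimes Y.$$
This holds for all $q$ and $q'$. By (\ref{coproduct}), the element $Y$ acts on $SG$ as a $\pi^2$-derivation, whose reduction is $[T_\chi,T_\psi]$. We conclude by Lemma \ref{log}.
\end{proof}

Observe that the division by $\pi^2$ takes place in $\mathcal F$ and not in $SG$. For this reason no precision is lost.

For the rest of this section and in Proposition \ref{mod-pn}, we fix an integer $e<n$ and a normal subgroup $N_1$ of $G$, of index $p$ in $N$, such that
\begin{equation}\label{hyp}
C_G(g)^{\rm ab}\text{ is killed by }p^e\text{ for all }g\in N\setminus N_1.
\end{equation}
As $N/N_1$ is central in $G/N_1$, we can also fix a rational relative character $\chi$ of $G$ whose restriction to $N$ has kernel $N_1$.

Every $Q$-graded endomorphism $D$ can be written uniquely as $D=\sum_{w\in\F_p}D_w$, where $D_w$ has support in $\{g\in N\mid\chi(g)=w\}$. If $D$ is a derivation, then so is each $D_w$, again because $N/N_1$ is central. Over $k$ we have
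\begin{equation}\label{weights}
[T_\chi,D_w]=wD_w.
\end{equation}
In particular, $[T_\chi,D]$ has support in $N\setminus N_1$.

\begin{prop}\label{mod-p}
Let $H$ be a $Q$-homogeneous group basis of $RG$. Then there are a rational relative character $\psi$ of $H$ with $\alpha_\psi=\alpha_\chi$, and a unit $u\in kN$, such that
$$T_\chi(uhu^{-1})=\psi(h)\,uhu^{-1}\qquad\text{for all }h\in H.$$
\end{prop}

\begin{proof}
Put $T=T_\chi$ and $M_*=M^p[M,H]$. The group $U=M/M_*$ is elementary abelian and central in $H/M_*$. Grade $\Lambda=kH$ by $H/M_*$. Since $T$ is $Q$-graded, we can write
$$T=\sum_{z\in U}T^{(z)},$$
where $T^{(z)}$ multiplies the degrees by $z$. Comparing degrees in (\ref{leibniz}), we see that $T'=T^{(1)}$ satisfies (\ref{leibniz}) with $\alpha=\alpha_\chi$.

We first show that $T-T'$ is inner. Let $\eta$ be a rational relative character of $H$. Then
$$[T_\eta,T]=\sum_{z\in U}\eta(z)\,T^{(z)}.$$
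By Lemma \ref{commutator}, the left hand side is a derivation which lifts to $SG$. Its support lies in $N\setminus N_1$. By (\ref{hyp}) and Lemma \ref{inner}, it is equal to $\ad b$ for some $b\in kN=kM$. Decomposing $b$ according to $U$, we find that each $\eta(z)T^{(z)}$ lies in $\ad(kM)$. For a given $z\neq 1$ we can choose $\eta$ with $\eta(z)\neq 0$. Therefore
\begin{equation}\label{T-inner}
T\equiv T' \pmod{\ad(kM)}.
\end{equation}

Next we define $\psi(h)=\ep(T(h))=\ep(T'(h))$ for $h\in H$. Applying $\ep$ to (\ref{leibniz}), we see that $\psi$ is a relative character of $H$ with $\alpha_\psi=\alpha_\chi$. Consequently $D=T'-T_\psi$ is a derivation. For $h\in H$, the element $D(h)$ belongs to $(kM_*)h$ and has augmentation zero. Since $M_*\subset 1+I^2$, it follows that $D(\Lambda)\subset I^2$. Hence $D(I^m)\subset I^{m+1}$ for all $m$, and $D$ is nilpotent. Moreover $T_\psi$ acts as a scalar on each component of the $H/M_*$-grading, so it commutes with $T'$. Thus $(T')^{p^r}=T_\psi^{p^r}$ for all large $r$.

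The Lie algebra $\ad(kM)$ is closed under $p$-th powers. It is normalized by $T'$, because $[T',\ad b]=\ad T'(b)$ for $b\in kM$. By Jacobson's formula for the $p$-th power of a sum (\cite[Chap. V]{JAC}), the congruence (\ref{T-inner}) can therefore be raised repeatedly to the $p$-th power. This yields
$$T=T^{p^r}\equiv T_\psi^{p^r}\pmod{\ad(kM)}\qquad\text{for all large } r.$$
Evaluating at $h$ and applying $\ep$, we get $\psi(h)=\psi(h)^{p^r}$ for all large $r$. So $\psi$ is rational, and
$$T=T_\psi+\ad a\qquad\text{for some }a\in kM.$$

It remains to remove $\ad a$ by a conjugation. Define $\nabla(x)=T_\psi(x)+ax$. For $u\in kM$ and $x\in\Lambda$, formula (\ref{leibniz}) gives
\begin{equation}\label{nabla}
\nabla(xu)=T(x)u+x\nabla(u),\qquad \nabla(ux)=\nabla(u)x+uT_\psi(x).
\end{equation}
Denote by $V_\lambda$ the generalized eigenspaces of $\nabla$ on $\Lambda$. The local algebra $kM$ is stable under $\nabla$, so some $V_\lambda$ contains a unit $u$ of $kM$. For $i\in\F_p$, let $\Lambda_i^\chi$ and $\Lambda_i^\psi$ be the eigenspaces of $T$ and of $T_\psi$. By (\ref{nabla}), both $\Lambda_i^\chi u$ and $u\Lambda_i^\psi$ are contained in $V_{\lambda+i}$. Each of these two families of subspaces spans $\Lambda$, so all the inclusions are equalities. Hence $u\Lambda_i^\psi u^{-1}=\Lambda_i^\chi$, as required.
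\end{proof}

\section{The gradings modulo $p^n$}

Let $\Gamma$ be the group of those automorphisms of the $R$-algebra $RG$ which are congruent to an inner automorphism modulo $p^{n-e}$. We keep the data $N_1$ and $\chi$, subject to (\ref{hyp}).

\begin{prop}\label{mod-pn}
Let $H$ be a $G/N$-homogeneous group basis of $RG$. Then there is $\sigma\in\Gamma$ such that $\sigma(H)$ is $G/N_1$-homogeneous.
\end{prop}

\begin{proof}
Let $\psi$ and $u$ be as in Proposition \ref{mod-p}. For $i\in\F_p$, let $E_i$ be the projection of $RG$ onto the span of $\chi^{-1}(i)$ with respect to the basis $G$. Let $F_i$ be the projection onto the span of $\psi^{-1}(i)$ with respect to the basis $H$. Whenever we replace $H$ by its image under a $Q$-graded automorphism, we transport $\psi$ along with it.

After conjugating $H$ by a lift of $u$ to $RN$, we have $T_\psi=T_\chi=T$. Hence $F_i\equiv E_i\pmod p$ for all $i$. Suppose that $F_i\equiv E_i\pmod{p^j}$ for all $i$, where $1\leq j<n$. We are going to find a $Q$-graded $\rho\in\Gamma$ such that
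\begin{equation}\label{goal}
\rho E_i\rho^{-1}\equiv F_i\pmod{p^{j+1}}\qquad\text{for all } i.
\end{equation}
This is enough. Indeed, replacing $H$ by $\rho^{-1}(H)$ and iterating, we arrive at $F_i=E_i$. Then each $h\in H$ lies in the span of the elements $g\in G$ with $\deg g=\deg h$ and $\chi(g)=\psi(h)$, and these form a coset of $N_1$.

Write $\tau=\sum_iF_iE_i=1+p^jB$. This is a $Q$-graded linear bijection with $\tau E_i\tau^{-1}=F_i$, but it need not be multiplicative. We claim that $[\ov{B},T]$ lifts to a $Q$-graded derivation of $R_{n-j}G$.

We use the notation of the proof of Lemma \ref{commutator}. This time $\alpha_\psi=\alpha_\chi$, so that $\xi'=\xi$. Hence the element
$$\theta'\theta^{-1}=1+\pi Z,\qquad Z=(X'-X)\theta^{-1},$$
is sent by $\Delta$ to its own tensor square. By (\ref{coproduct}), $Z$ acts on $SG$ as a $\pi$-derivation. Since $X_\psi=\tau X_\chi\tau^{-1}$, it acts as
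$$p^jY,\qquad\text{where}\quad Y=[B,X_\chi]\,\tau^{-1}(1+\pi X_\chi)^{-1}.$$
Dividing the defining identity of a $\pi$-derivation by $p^j$, we see that $Y$ induces a $\pi p^j$-derivation of $S_{n-j}G$. Its reduction is $[\ov{B},T]$. By Lemma \ref{log}, this reduction lifts to a $Q$-graded derivation of $S_{n-j}G$. Expand the latter in the basis $1,\pi,\dots,\pi^{p-2}$ of $S_{n-j}$ over $R_{n-j}$. Its constant term $D$ is a $Q$-graded derivation of $R_{n-j}G$ with $\ov{D}=[\ov{B},T]$, and the claim is proved.

By (\ref{weights}) we have $\ov{D}_0=0$. Consider the derivation
$$L=-\sum_{w=1}^{p-1}w^{-1}D_w$$
of $R_{n-j}G$. It has support in $N\setminus N_1$, and (\ref{weights}) gives $[\ov{L},T]=\ov{D}=[\ov{B},T]$. We now construct a $Q$-graded automorphism $\rho=1+p^jC$ in $\Gamma$ with $[\ov{C},T]=[\ov{L},T]$.

Suppose first that $j<n-e$. Then $n-j>e$, so Lemma \ref{inner} gives $\ov{L}=\ad\ov{b}$ for some $b\in RN$. We let $\rho$ be the conjugation by $1+p^jb$, for which $\ov{C}=\ov{L}$.

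Suppose next that $j\geq n-e$. We let $\rho$ be the automorphism attached to $L$ by Lemma \ref{exp}. It lies in $\Gamma$, and it is $Q$-graded because $C$ is a polynomial in $L$. If $p^j>2$, then $\ov{C}=\ov{L}$. If $p^j=2$, then $\ov{C}=\ov{L}+\ov{C}^2$, and $\ov{C}^2$ is a polynomial in $\ov{L}^2$. In this case $\ov{L}$ maps each of the two eigenspaces of $T$ into the other, so $\ov{L}^2$ commutes with $T$. Hence $[\ov{C},T]=[\ov{L},T]$ here too.

In all cases $\ov{C}-\ov{B}$ commutes with $T$, and therefore with the projections $\ov{E}_i$. It follows that, modulo $p^{j+1}$,
$$\rho E_i\rho^{-1}\equiv E_i+p^j[C,E_i]\equiv E_i+p^j[B,E_i]\equiv\tau E_i\tau^{-1}=F_i.$$
This is (\ref{goal}).
\end{proof}

\begin{prop}\label{main}
Let $K$ be a normal subgroup of $G$, and let $e<n$ be such that $C_G(g)^{\rm ab}$ is killed by $p^e$ for all $g\notin K$. For every group basis $H$ of $RG$ there is $\sigma\in\Gamma$ such that $\sigma(H)$ is $G/K$-homogeneous.
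\end{prop}

\begin{proof}
Choose a chain of normal subgroups of $G$ descending from $G$ to $K$, with factors of order $p$. Each step satisfies (\ref{hyp}). The basis $H$ is homogeneous for the trivial grading, and we apply Proposition \ref{mod-pn} along the chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj-theorem}]
Suppose first that $k$ is algebraically closed. Proposition \ref{main}, with $K=1$, gives $\sigma\in\Gamma$ and an isomorphism $f:H\to G$ such that $\sigma(h)=\lambda_hf(h)$, with $\lambda_h\in R$. So there is a unit $u$ with
$$uhu^{-1}\equiv\lambda_hf(h)\pmod{p^{n-e}}.$$
Since $H$ is normalized, taking augmentations gives $\lambda_h\equiv 1$.

Now let $k$ be any perfect field, with algebraic closure $k'$. By the first case, there is an isomorphism $f$ for which the linear equations $uh=f(h)u$, $h\in H$, have an invertible solution $u\in W_{n-e}(k')G$. The ring $W_{n-e}(k')$ is free over $W_{n-e}(k)$. The coordinates of $u$ in a basis are solutions lying in $W_{n-e}(k)G$. At least one of them has invertible augmentation, and any lift of it to $W_n(k)G$ is the required unit.
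\end{proof}

\begin{proof}[Proof of Theorem \ref{iso-theorem}]
We may view $H$ as a group basis of $(\Z/p^n)G$. The elements $\ep(h)^{-1}h$ form a normalized group basis isomorphic to $H$, to which Theorem \ref{conj-theorem} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot-theorem}]
The subgroup $K$ is normal, and $C_G(g)^{\rm ab}$ is killed by $p^{n-1}$ for $g\notin K$. Extend the scalars to $R=W_n(\ov{\F}_p)$ and apply Proposition \ref{main} with $e=n-1$. The map $h\mapsto\deg\sigma(h)$ is a homomorphism from $H$ onto $G/K$, and its kernel $M$ satisfies $\sigma(RM)=RK$.
\end{proof}

\begin{rem}
Let $H$ be a normalized group basis of $\Z_pG$. By Theorem \ref{conj-theorem}, it is conjugate to $G$ modulo every power of $p$. Since the unit group of $\Z_pG$ is compact, we recover the theorem of Roggenkamp and Scott.
\end{rem}

\section{The optimality of the bounds}

\begin{proof}[Proof of Theorem \ref{sharp-theorem}]
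Put $j=n-e$. Choose $g\neq 1$ and a surjective homomorphism $\varphi:C_G(g)\to\Z/p^e\subset R_e$. By (\ref{shapiro}) there is a derivation $L$ of $R_eG$ whose coefficient $c_g$ restricts to $\varphi$. Let $\sigma=1+p^jX$ be the automorphism given by Lemma \ref{exp}. The elements
$$h_x=\ep(\sigma(x))^{-1}\sigma(x)\qquad(x\in G)$$
form a normalized group basis, and $h_x\equiv x\pmod{p^j}$.

Assume that $uh_xu^{-1}\equiv f(x)\pmod{p^{j+1}}$ for a unit $u$ and an automorphism $f$ of $G$. We first use an argument of Coleman (\cite{COL}). The coefficients of $\ov{u}$ are constant on the orbits of the action $y\mapsto f(x)yx^{-1}$ of the $p$-group $G$ on itself, and their sum is non-zero. So this action has a fixed point $y$, and $f$ is the conjugation by $y$. Replacing $u$ by $y^{-1}u$, we may assume that $f$ is the identity.

Then $u$ is central modulo $p^j$. The center is spanned by the class sums, so after dividing by a central unit we have $u=1+p^jb$. The congruence now reads
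$$\ov{X}(x)=\lambda(x)x-[\ov{b},x],\qquad\text{where }\lambda(x)=\ep(\ov{X}(x)).$$
Thus the derivation $\ov{X}$ is the sum of an inner derivation and a derivation with support in $\{1\}$. The derivations of this kind are closed under sums and $p$-th powers. By Lemma \ref{exp}, $\ov{L}$ is one of them. Since $g\neq 1$, it follows from (\ref{shapiro}) that $\varphi$ vanishes modulo $p$, contrary to its surjectivity.
\end{proof}

\begin{rem}\label{cyclic}
For $n=e(G)$, a group basis need not be conjugate to $G$ even modulo $p$. Let $G=\langle x\rangle$ be cyclic of order $p^e>2$, let $z=x^{p^{e-1}}$, and consider
$$h=x+(z-1)(x-1)=zx-z+1\in(\Z/p^e)G.$$
We have $h^p\equiv x^p\pmod p$, and hence $h^{p^e}=1$. Since $\ov{h}\equiv x\pmod{I^2}$, the powers of $h$ form a normalized group basis. However $\ov{h}\notin G$, because $zx$, $z$ and $1$ are distinct, and the group ring is commutative.
\end{rem}

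\end{document}
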